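# A short proof of the Aougab–Gaster–Miller kissing number bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab, Gaster and Miller proved a power-saving bound on the number of systoles of a hyperbolic surface that has a systolic pants decomposition of polynomial growth. We prove their theorem, and its extension to multicurves, by one averaging argument in polar coordinates. The argument also shows that, for pants decompositions, their hypothesis forces the systole length to be bounded. The number of systoles is then linear in the genus, for every degree of growth.

## 1. Introduction

Let $S$ be a closed orientable hyperbolic surface of genus $g$. A *systole* is a shortest closed geodesic. Write $\ell$ for its length and $\operatorname{Kiss}(S)$ for the number of unoriented systoles.

Let $m$ be a union of pairwise disjoint systoles, and call the components of $S\setminus m$ *pieces*. Let $T\ge1$ be such that every piece has $|\chi|\le T$. For a pants decomposition we take $T=1$.

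The *dual graph* has a vertex for each piece and an edge for each curve of $m$. For $R>0$, let $V(R)$ be the largest number of vertices at distance less than $R$ from a single vertex. Thus $V(R)\ge1$. Using closed balls instead would only strengthen the hypothesis below.

**Theorem 1** (Aougab–Gaster–Miller [AGM, Theorems 1 and 2]). *Let $d\ge1$ and $A>0$. Suppose that*

$$
V(R)\le AR^d\quad\text{at the single radius}\quad R=\bigl(\ell e^{\ell/2}/T\bigr)^{1/(d+1)}. \tag{H}
$$

*Then*

$$
\operatorname{Kiss}(S)\le (800A+25)\,g\,T^{\frac1{d+1}}\bigl(\ell e^{\ell/2}\bigr)^{1-\frac1{d+1}}.
$$

The case $T=1$ is the main theorem of [AGM], where the constant is not made explicit.

### Previous work

Parlier [Pa] proved that every $S$ satisfies $\operatorname{Kiss}(S)\le100(g-1)e^{\ell/2}/\ell$. Fortier Bourque and Petri [FP] improved the constant and extended the bound to all dimensions. Theorem 1 saves a power over this general bound.

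The only earlier proof of Theorem 1 that I know is the one in [AGM]. It divides the systoles into two classes according to how often they cross $m$. One class is counted with Parlier's local estimates. The other is counted by localizing the theory of tulips and stem systems, which Aougab and Gaster [AG] developed to prove their quadratic bound for curves that pairwise intersect at most once.

Section 5 of [AGM] also treats systolic pants decompositions with *subquadratic* growth at all scales, or at the larger scale $\ell e^{\ell/4}$. It shows that in this case $\ell$ is bounded and $\operatorname{Kiss}(S)=O(g)$.

### What is new

We derive Theorem 1 from one elementary inequality, Lemma 3, together with Parlier's general bound in the weak form

$$
\operatorname{Kiss}(S)\le200\,g\,\frac{e^{\ell/2}}{\ell}\qquad(\ell\ge1). \tag{P}
$$

For completeness, the appendix proves (P) in two paragraphs. No result of [AG] or [AGM] is used.

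The same lemma gives a stronger conclusion than Theorem 1.

**Theorem 2.** *Under hypothesis* (H), *there is a constant $C$, depending only on $A$ and $d$, such that*

$$
\ell\le C(1+\log T)\qquad\text{and}\qquad \operatorname{Kiss}(S)\le C\,g\,T(1+\log T)^{2d}.
$$

*In particular, if $m$ is a pants decomposition, then $\ell\le C$ and $3g-3\le\operatorname{Kiss}(S)\le Cg$.*

The idea of comparing an embedded disc of radius $\ell/2$ with a ball in the dual graph comes from [AGM, §5]. That argument uses the worst-case number of times a radius of the disc can cross $m$, which is $O(\ell e^{\ell/4})$. Our observation is that the *average* number of crossings is only $O(\ell^2)$. This is a form of Crofton's classical formula (see [Sa]), and we prove the estimate we need directly.

We use the following textbook facts [Bu].

* By Gauss–Bonnet, $S$ has area $4\pi(g-1)$ and each piece has area at most $2\pi T$.
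* Systoles are simple, and there are at most $3g-3$ pairwise disjoint simple closed geodesics. If $\ell\le1$, the collar lemma implies that all systoles are pairwise disjoint.
* Every open disc of radius $r\le\ell/2$ in $S$ is isometric to a disc in the hyperbolic plane. In polar coordinates its metric is $dt^2+\sinh^2t\,d\theta^2$, its area element is $\sinh t\,dt\,d\theta$, and its area is $2\pi(\cosh r-1)$.

## 2. The averaging lemma

**Lemma 3.** *For every $R>0$,*

$$
e^{\ell/2}\le 4\,T\,V(R)+\frac{\ell^2}{8R}\,e^{\ell/2}.
$$

*Proof.* Put $r=\ell/2$, and let $D_p$ be the open disc of radius $r$ about $p\in S$. For $p\notin m$, let $n_p(\theta)$ be the number of points of $m$ on the radius of $D_p$ in direction $\theta$. These intersections are transverse, because $m$ is geodesic and $p\notin m$.

Let $ds$ be arclength on $m$. In polar coordinates $(t,\theta)$ about $p$ we have $|d\theta|\le ds/\sinh t$. Hence

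$$
\int_0^{2\pi}n_p(\theta)\,d\theta=\int_{m\cap D_p}|d\theta|\le F(p):=\int_{m\cap D_p}\frac{ds(q)}{\sinh \operatorname{dist}(p,q)}.
$$

Integrate $F$ with respect to area, exchange the order of integration, and use polar coordinates about $q$. The area element cancels the denominator, so

$$
\int_S F(p)\,dp=\int_m\left(\int_{D_q}\frac{dp}{\sinh \operatorname{dist}(p,q)}\right)ds(q)=2\pi r\cdot\operatorname{length}(m)\le3\pi(g-1)\ell^2.
$$

Since $S$ has area $4\pi(g-1)$, we can fix a point $p\notin m$ with $F(p)\le3\ell^2/4$. Divide the radii of $D_p$ into two classes.

* **Radii with $n_p(\theta)\ge R$.** By Markov's inequality, they make up a fraction at most $F(p)/(2\pi R)\le\ell^2/(8R)$ of all directions. They sweep out the same fraction of the area of $D_p$.
* **Radii with $n_p(\theta)<R$.** They enter only pieces at graph distance less than $R$ from the piece containing $p$. These pieces have total area at most $2\pi TV(R)$.

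Adding the two areas and dividing by $2\pi$ gives

$$
\cosh r-1\le TV(R)+\frac{\ell^2}{8R}(\cosh r-1).
$$

Since $e^r-2\le2(\cosh r-1)\le e^r$, we obtain

$$
e^r\le2+2TV(R)+\frac{\ell^2}{8R}e^r .
$$

The lemma follows because $TV(R)\ge1$. ∎

## 3. Proofs of the theorems

*Proof of Theorem 1.* For every $R>0$ we have

$$
\operatorname{Kiss}(S)\le g\left(800\,TV(R)+25\,\frac{\ell e^{\ell/2}}{R}\right). \tag{1}
$$

Indeed, if $\ell\ge1$, this follows by substituting Lemma 3 into (P). If $\ell<1$, then $\operatorname{Kiss}(S)\le3g-3$, and (1) holds because $TV(R)\ge1$.

At the radius in (H) we have $\ell e^{\ell/2}/R=TR^d$ and $V(R)\le AR^d$. Therefore

$$
\operatorname{Kiss}(S)\le(800A+25)\,g\,TR^d=(800A+25)\,g\,T^{\frac1{d+1}}\bigl(\ell e^{\ell/2}\bigr)^{1-\frac1{d+1}}, \tag{2}
$$

as required. ∎

*Proof of Theorem 2.* Let $R$ be the radius in (H), so that $TV(R)\le A\ell e^{\ell/2}/R$. Substitute this into Lemma 3 and cancel $e^{\ell/2}$ to get

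$$
R\le4A\ell+\ell^2/8. \tag{3}
$$

It follows that

$$
e^{\ell/2}=\frac{TR^{d+1}}{\ell}\le T\,\ell^d\,(4A+\ell/8)^{d+1}\le c\,T\,e^{\ell/4},
$$

where $c=\sup_{x>0}x^d(4A+x/8)^{d+1}e^{-x/4}$ is finite and depends only on $A$ and $d$. Hence $\ell\le4\log(cT)$, which is the first bound.

By (3), $R$ is then at most a constant depending on $A$ and $d$ times $(1+\log T)^2$. The second bound now follows from (2). Finally, a systolic pants decomposition itself consists of $3g-3$ systoles. ∎

**Remarks.**

1. Up to absolute constants, (1) is the general inequality established in [AGM, §3]. So we recover that inequality for every radius, with no growth hypothesis.

2. Taking $T=1$ and $R=\ell^2/4$ in Lemma 3 shows that every systolic pants decomposition satisfies
$$
V(\ell^2/4)\ge e^{\ell/2}/8 .
$$
Systolic pants decompositions with arbitrarily large $\ell$ do exist, by constructions of Buser and Petri (see [Pe]). Theorem 2 shows that no family of them with $\ell\to\infty$ satisfies (H) with fixed $A$ and $d$.

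## Appendix: proof of (P)

The inequality is Parlier's. The proof below uses the standard techniques of packing and unfolding. Write $S=\Gamma\backslash\mathbb H^2$ and assume $\ell\ge1$. For $x\in\mathbb H^2$, let $N(x)$ be the number of geodesic lines that cover a systole and pass within distance $1/2$ of $x$. The function $N$ is $\Gamma$-invariant, so it descends to $S$.

*Packing.* Each line counted by $N(x)$ is the axis of two elements of $\Gamma$ of translation length $\ell$. This gives $2N(x)$ distinct elements $a$, each with $\ell\le\operatorname{dist}(x,ax)\le\ell+1$. The open discs of radius $\ell/2$ about the points $ax$ are pairwise disjoint, because distinct points of $\Gamma x$ are at least $\ell$ apart. Inside each, take the open disc of radius $1/2$ centred on the segment $[ax,x]$ at distance $(\ell-1)/2$ from $ax$. These small discs are disjoint, and each has area at least $\pi/4$. They all lie in the disc of radius $\ell/2+2$ about $x$, whose area is at most $\pi e^{\ell/2+2}$. Hence

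$$
N(x)\le2e^{\ell/2+2}.
$$

*Unfolding.* For a systole $\gamma$, consider the annular cover of $S$ corresponding to $\gamma$. The $1/2$-neighbourhood of its core geodesic has area $2\ell\sinh(1/2)\ge\ell$. The number of points of this neighbourhood lying over $\Gamma x\in S$ equals the number of lines covering $\gamma$ within distance $1/2$ of $x$. Integrating over $S$ and summing over $\gamma$ gives

$$
\ell\cdot\operatorname{Kiss}(S)\le\int_SN\le4\pi(g-1)\cdot2e^{\ell/2+2}.
$$

Since $8\pi e^2<200$, this proves (P). ∎
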